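# A short proof that the generalized Arf invariant is injective for groups with two ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolters defined a generalized Arf invariant Υ for quadratic forms over 𝔽₂[G] and proved that it is injective when G has two ends. We give a short, self-contained proof of both the existence and the injectivity of Υ. Injectivity follows from Sylow's theorem and the fact that the infinite dihedral group has two conjugacy classes of reflections. Existence follows from a single 1-cocycle.

## 1. Introduction

### The theorem

Let $G$ be a group and $R=\mathbb F_2[G]$, with $g^*=g^{-1}$. On matrices, $*$ denotes the conjugate transpose, and $A$ is *hermitian* if $A^*=A$. Write $Q\equiv Q'$ if $Q+Q'=W+W^*$ for some $W$.

A *form* is a square matrix $Q$ over $R$. It is *nonsingular* if $Q+Q^*$ is invertible. Two forms are *isometric* if $Q'\equiv U^*QU$ for some invertible $U$. Wall's group $L_0^h(R)$ [Wa1] consists of the nonsingular forms of even size under block sum. Two forms are identified if they become isometric after adding copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The *Arf group* $\operatorname{Arf}^h(G)$ is the subgroup generated by the classes
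$$(A,B)=\left[\begin{pmatrix}A&1\\0&B\end{pmatrix}\right],\qquad A,B\text{ hermitian}.$$

Put $\Delta=\{\pm2^k:k\ge0\}$. Let $\mathcal J(G)$ be the $\mathbb F_2$-vector space with a generator $[z;g,\epsilon]$ whenever $z,g\in G$, $\epsilon=\pm1$ and $g^{-1}zg=z^\epsilon$, subject to the relations

* **(J1)** $[z;g,\epsilon]+[z;h,\delta]=[z;gh,\epsilon\delta]$;
* **(J2)** $[z;g,\epsilon]=[t^{-1}z^nt;\,t^{-1}gt,\epsilon]$ for $t\in G$ and $n\in\Delta$;
* **(J3)** $[z;z,1]=0$.

We call $a\in G$ an *involution* if $a^2=1$, allowing $a=1$. We say that $h$ *inverts* $z$ if $h^{-1}zh=z^{-1}$. Recall that a group has two ends if and only if it has an infinite cyclic subgroup of finite index [SW].

**Theorem** (Wolters [Wo]).

(a) *For every group $G$ there is a unique homomorphism $\Upsilon:\operatorname{Arf}^h(G)\to\mathcal J(G)$ such that $\Upsilon(a,b)=[ab;a,-1]$ for all involutions $a,b$.*

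(b) *If $G$ has two ends, then $\Upsilon$ is injective.*

Part (b) is the main theorem of [Wo] (Chapter IV, Theorem 4.1). There $\mathcal J(G)$ is defined as a colimit, which we have written out by generators and relations. For fixed $z$, the pairs $(g,\epsilon)$ form the group called $G_z\times C_2$, $\overline{G_z}$ or $G_z$ in [Wo], according to the type of $z$. Relation (J1) takes its mod 2 abelianization, and (J2) gives the transition maps. Given (J2), relation (J3) is equivalent to killing all $2$-power roots of $z$. Wolters's formula for $\Upsilon(a,b)$ is $[ab;b,-1]$, which equals ours by (J1) and (J3).

### Previous work

Clauwens [C] gave a presentation of the Arf group and proved that the primary Arf invariant is injective for finite groups. Connolly–Davis [CD] and Banagl–Ranicki [BR] used Arf-type invariants for a related problem, the integral $L$-theory of the infinite dihedral group $D_\infty$.

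The only earlier proof of the theorem that I know is Wolters's. He constructs $\Upsilon$, for more general rings, using reduced power operations and Morita invariance in quaternionic homology, and then computes the target for group rings [Wo, pp. 59–100]. His proof of injectivity [Wo, pp. 101–116] uses pull-back coordinates on $G$ and several arithmetic inductions. It also uses a computation of $L^h_0$ for finite groups, by Wedderburn theory and a $K_1$-valued invariant.

### What is new

The new contribution is the proof, which makes three simplifications.

1. A Sylow argument (Lemma 2) replaces the computation of the $L$-groups of finite groups.
2. One observation about abelian groups of rank one and one about reflections (Proposition 4) replace the coordinates and the inductions.
3. A cocycle and an associated quadratic function (§4) replace the homological construction. No presentation of the Arf group is needed.

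No result of [Wo] or [C] is assumed. The ideas borrowed from them are credited where they occur. Section 5 checks that injectivity with the homological target also follows, and records that the same proof covers a larger class of groups.

## 2. Two lemmas on forms

The relations in the first lemma are due to Clauwens [C].

**Lemma 1.** *The group $\operatorname{Arf}^h(G)$ is killed by $2$ and is generated by the classes $(a,b)$ with $a,b$ involutions. For $t\in G$,*
$$(a,b)=(b,a)=(t^{-1}at,\,t^{-1}bt)=(a,bab).$$

*Proof.* A form $Q$ is determined up to $\equiv$ by the pairing $v^*(Q+Q^*)w$ and by the values $v^*Qv$ on a basis, taken modulo elements $r+r^*$. In particular $(A,B)=\sum_i(A_{ii},B_{ii})$.

Let $a,b,b'\in R$ be hermitian, and let $e,f$ be the standard basis for $(a,b)$. The bases $(f,e)$, $(et,ft)$ and $(e,f+eb)$ give the displayed relations. Taking $a=0$ gives $(0,b)=0$, and hence $(a,r+r^*)=(a,0)=0$.

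In the sum of $(a,b)$ and $(a,b')$, with basis $e,f,e',f'$, the pairs $(e,f+f')$ and $(e+e',f')$ are orthogonal. So
$$(a,b)+(a,b')=(a,b+b')+(0,b')=(a,b+b').$$
Thus $(a,b)$ is biadditive and killed by $2$. Finally, a hermitian element of $R$ is a sum of involutions and an element $r+r^*$. ∎

For an involution $a$ inverting $z$, put $s(a,z)=(a,az)$. These are exactly the generators in Lemma 1, and they satisfy
$$s(a,z)=s(t^{-1}at,\;t^{-1}z^nt)\qquad(t\in G,\ n\in\Delta),\tag{1}$$
$$s(a,z)=s(az,z).\tag{2}$$
Indeed, the relation $(a,b)=(a,bab)$ replaces $z$ by $z^2$, conjugation by $a$ replaces $z$ by $z^{-1}$, and symmetry gives $s(a,z)=s(az,z^{-1})$.

The next lemma concerns Wolters's "pseudo-Arf" forms. The last paragraph of its proof is the usual lifting argument modulo a nilpotent ideal, as in Wall [Wa2].

**Lemma 2.** *Let $z$ have odd order, and put $Q_h=\left(\begin{smallmatrix}h&1\\0&hz\end{smallmatrix}\right)$. Let $a$ be an involution and $h$ an element of $2$-power order, both inverting $z$. If $\langle a,h\rangle$ is finite, then $Q_a$ and $Q_h$ are isometric.*

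*Proof.* By Sylow's theorem there is $t\in\langle a,h\rangle$ such that $\langle t^{-1}at,h\rangle$ is a $2$-group. Replacing $t$ by $at$ if necessary, we may assume that $t$ commutes with $z$. Then $Q_{t^{-1}at}=t^*Q_at$. So we may assume that $P=\langle a,h\rangle$ is a finite $2$-group.

The centralizer $P_0$ of $z$ in $P$ contains $ah$ and is a normal $2$-subgroup of $H=P\langle z\rangle$. The augmentation ideal of $\mathbb F_2[P_0]$ is nilpotent, so it generates a nilpotent, $*$-invariant ideal $I$ of $\mathbb F_2[H]$. The form $Q_a$ is nonsingular over $\mathbb F_2[H]$ and agrees with $Q_h$ modulo $I$.

Suppose that a nonsingular form $Q$ over $\mathbb F_2[H]$ agrees with $Q_h$ modulo $I^r$, where $r\ge1$. Then $V=(Q+Q^*)^{-1}(Q+Q_h)$ has entries in $I^r$, so $1+V$ is invertible. Since $V^*Q\equiv Q^*V$,
$$(1+V)^*Q(1+V)\equiv Q+(Q+Q^*)V+V^*QV=Q_h+V^*QV .$$
The right side agrees with $Q_h$ modulo $I^{2r}$. Starting from $Q_a$, we therefore reach $Q_h$ after finitely many isometries. ∎

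## 3. Injectivity

We include the proof of the following standard fact.

**Lemma 3.** *A virtually cyclic group $N$ has a homomorphism to $D_\infty$ with finite kernel.*

*Proof.* We may assume that $N$ is infinite. Let $C$ be an infinite cyclic normal subgroup of finite index, and let $N_0$ be its centralizer. The transfer $N_0\to C$ restricts on $C$ to the $[N_0:C]$-th power map. So its kernel $K$ is finite and $N_0/K\cong\mathbb Z$. Being the set of torsion elements of $N_0$, the subgroup $K$ is normal in $N$. The quotient $N/K$ is either $\mathbb Z$ or an extension of $\mathbb Z$ by a group of order two acting by inversion, which is $D_\infty$. ∎

**Proposition 4.** *Let $G$ have two ends. Fix $z\in G$, and let $a$ range over the involutions inverting $z$.*

(i) *If $z$ has infinite order, then $s(a,z)$ takes at most one value.*

(ii) *If $z$ has odd order, then $s(a,z)$ takes at most two values. Moreover, $s(a,z)\ne s(b,z)$ implies $[z;a,-1]\ne[z;b,-1]$.*

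*Proof of (i).* Let $a,b$ be involutions inverting $z$. The group $M=\langle ab,z\rangle$ is abelian, and every element of $aM$ is an involution inverting all of $M$. Consider the subgroup
$$S=\{y\in M:\ s(dy,z)=s(d,z)\text{ for all }d\in aM\}.$$
It contains all squares by (1), since $y^{-1}dy=dy^2$. It also contains every $y\in M$ such that $y^{2^i}=z^{2^j}$ for some $i,j$, because (1) and (2) then give
$$s(d,z)=s(d,y)=s(dy,y)=s(dy,z).$$

Since $G$ contains no $\mathbb Z^2$, we have $M=\langle u\rangle\times M_{\rm odd}\times M_2$, where $u$ has infinite order, $M_{\rm odd}$ has odd order, and $M_2$ is a finite $2$-group. Squaring is bijective on $M_{\rm odd}$, so $z\in(u^mw)^{2^k}M_2$ for some odd $m$, some $w\in M_{\rm odd}$ and some $k\ge0$. Hence $S$ contains the whole coset $u^mwM_2$. This coset and the squares generate $M$. So $ab\in S$, and $s(b,z)=s(a,z)$.

*Proof of (ii).* Consider the subgroup
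$$N=\{t\in G:\ t^{-1}z^mt=z^n\text{ for some }m,n\in\Delta\}.$$
It normalizes $\langle z\rangle$ and contains every element that centralizes or inverts $z$. By (1), $s(a,z)$ depends only on the $N$-conjugacy class of $a$. Choose $\pi:N\to D_\infty$ with finite kernel $K$. If $\pi(a)=\pi(b)$, then $\langle a,b\rangle$ is finite, so $s(a,z)=s(b,z)$ by Lemma 2. Therefore
$$s(a,z)\text{ depends only on the conjugacy class of }\pi(a)\text{ in }\pi(N).\tag{3}$$

Now suppose that $s(a,z)\neq s(b,z)$. Then *no element of $K$ inverts $z$*. Otherwise a suitable odd power $h$ of that element would have $2$-power order and invert $z$. Since $K$ is finite and normal, Lemma 2 would make both $Q_a$ and $Q_b$ isometric to $Q_h$.

Thus every involution inverting $z$ maps to a reflection. By (3), $\pi(a)$ and $\pi(b)$ are not conjugate in $\pi(N)$. So $\pi(N)$ is infinite dihedral, and they represent its two classes of reflections. By (3) again, there is no third value.

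It remains to separate the two values. The homomorphism
$$\chi:N\to\pi(N)_{\rm ab}\cong(\mathbb Z/2)^2$$
satisfies $\chi(a)\ne\chi(b)$. It kills every element $v$ of finite order commuting with $z$. Indeed, if $\pi(v)\ne1$, then $\pi(v)$ is a reflection, so $\pi(v)=\pi(d)$ for some $N$-conjugate $d$ of $a$ or $b$. Then $dv\in K$ inverts $z$, which is impossible.

Define $f:\mathcal J(G)\to(\mathbb Z/2)^2$ by
$$f[y;g,\epsilon]=\chi(t^{-1}gt)\quad\text{if }t^{-1}y^mt=z^n\text{ with }t\in G,\ m,n\in\Delta,$$
and by $f[y;g,\epsilon]=0$ if there are no such $t,m,n$. Here $t^{-1}gt$ centralizes or inverts $z$, so it lies in $N$. Two choices of $t$ differ by right multiplication by an element of $N$, so they give the same value. Relations (J1) and (J2) are then immediate. Relation (J3) holds because $t^{-1}yt$ has finite order and commutes with $z$. Finally,
$$f[z;a,-1]=\chi(a)\ne\chi(b)=f[z;b,-1].\qquad∎$$

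**Proof of Theorem (b).** We have $\Upsilon s(a,z)=[z;a,-1]$. By Lemma 1, it suffices to show that no nonempty sum $\sum s(a_i,z_i)$ of pairwise distinct elements lies in the kernel. Suppose that one does.

Write $y\sim z$ if $y^m$ is conjugate to $z^n$ for some $m,n\in\Delta$. Each defining relation of $\mathcal J(G)$ involves only one equivalence class of first entries. So $\mathcal J(G)$ is a direct sum over these classes, and after passing to a subsum we may assume that all $z_i\sim z_1$. By (1), we may then replace every $z_i$ by a common power $z=z_1^{2^k}$. For large $k$, this element has odd or infinite order.

The assignment $[z;g,\epsilon]\mapsto\epsilon$ defines a homomorphism $\mathcal J(G)\to\{\pm1\}$, so the number of terms is even. By Proposition 4 there are exactly two terms, and their images under $\Upsilon$ differ. This is a contradiction. ∎

## 4. Existence

In this section $G$ is arbitrary and $\mathcal J=\mathcal J(G)$.

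### A cocycle

The monoid $G\times\Delta$ acts on the set $G$ by $z\cdot(g,n)=g^{-1}z^ng$.

**Lemma 5.** *There is a function $c:G\times(G\times\Delta)\to\mathcal J$ such that*
$$c(z,\gamma\gamma')=c(z,\gamma)+c(z\cdot\gamma,\gamma'),$$
*and $c(z,(g,\epsilon))=[z;g,\epsilon]$ whenever the right side is defined.*

*Proof.* We first make squaring invertible. Let $\hat G$ be the set of sequences $\zeta=(z_i)$ in $G$, defined for all large $i$, with $z_{i+1}=z_i^2$. Sequences that eventually agree are identified. The group $\Gamma=G\times\{\pm2^k:k\in\mathbb Z\}$ acts on $\hat G$ by
$$\zeta\cdot(g,\pm2^k)=(g^{-1}z_{i+k}^{\pm1}g)_i,$$
and the map $G\to\hat G$, $z\mapsto(z^{2^i})$, is $(G\times\Delta)$-equivariant.

Let $\Gamma_\zeta$ be the stabilizer of $\zeta$, and put $\Gamma^0_\zeta=\Gamma_\zeta\cap(G\times\{\pm1\})$. By (J1) and (J2), the formula $j_\zeta(g,\epsilon)=[z_i;g,\epsilon]$, for large $i$, defines a homomorphism $\Gamma_\zeta^0\to\mathcal J$ satisfying
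$$j_{\zeta\cdot\gamma}(\gamma^{-1}\sigma\gamma)=j_\zeta(\sigma)\qquad(\gamma\in\Gamma,\ \sigma\in\Gamma^0_\zeta).\tag{4}$$
The quotient $\Gamma_\zeta/\Gamma^0_\zeta$ embeds in $\mathbb Z$, so $\Gamma_\zeta$ is $\Gamma^0_\zeta$ or $\Gamma^0_\zeta\rtimes\mathbb Z$. By (4), $j_\zeta$ therefore extends to a homomorphism on $\Gamma_\zeta$.

In each orbit choose a base point $o$, such an extension of $j_o$, and elements $\tau_\zeta\in\Gamma$ with $o\cdot\tau_\zeta=\zeta$. Put
$$c(\zeta,\gamma)=j_o(\tau_\zeta\,\gamma\,\tau_{\zeta\cdot\gamma}^{-1}).$$
This satisfies the cocycle identity, and by (4) it equals $j_\zeta(\gamma)$ for $\gamma\in\Gamma^0_\zeta$. Pull it back to $G$. ∎

Abbreviate $(g,1)$ to $g$ and $(1,n)$ to $n$. If $\gamma$ and $\gamma'$ commute, the cocycle identity gives
$$c(z,\gamma)+c(z\cdot\gamma',\gamma)=c(z,\gamma')+c(z\cdot\gamma,\gamma').\tag{5}$$

### Three functions on matrices

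Conjugation, inversion and squaring each give a function on matrices.

**Lemma 6.** *On $M_r(R)$ there are $\mathcal J$-valued functions $\beta$, $\ell$, $\phi$, where $\beta$ is biadditive with $\beta(x,x)=0$, the function $\ell$ is additive, and*
$$\phi(x+y)=\phi(x)+\phi(y)+\beta(x,y).$$
*They satisfy*
$$\beta(x,yw)=\beta(xy,w)+\beta(wx,y),\tag{6}$$
$$\ell(x^*)=\ell(x),\tag{7}$$
$$\beta(x,y)+\beta(x^*,y^*)=\ell(xy+yx),\tag{8}$$
$$\beta(x+xyx,y)=\phi(xy)+\phi(yx),\tag{9}$$
$$\phi(x)+\phi(x^*)=\ell(x+x^2).\tag{10}$$

*Proof.* The monomials $gE_{ij}$ form an $\mathbb F_2$-basis of $M_r(R)$. Put
$$\beta(gE_{ij},hE_{ji})=c(gh,g),\qquad \ell(gE_{ii})=c(g,-1),\qquad\phi(gE_{ii})=c(g,2),$$
and let all other values on monomials be zero. Extend $\beta$ biadditively and $\ell$ additively. We have
$$c(gh,g)+c(hg,h)=c(gh,gh)=0,\qquad c(g^2,g)=[g^2;g,1]=[g;g,1]=0.$$
So $\beta$ is symmetric and $\beta(x,x)=0$. Hence $\phi$ extends uniquely to a quadratic function with polarization $\beta$.

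We first check (6)–(10) on monomials. In each identity, all terms vanish unless the product of the variables is a diagonal monomial. In that case the identity reduces to the case $r=1$, with the variables in $G$. There:

* (6) follows from $c(ghk,g)+c(hkg,h)+c(kgh,k)=c(ghk,ghk)=0$.
* (7) follows from $c(g,-1)+c(g^{-1},-1)=c(g,1)=0$.
* (8) is (5) for $(z,\gamma,\gamma')=(gh,g,-1)$, since $c(h^{-1}g^{-1},g)=c(g^{-1}h^{-1},g^{-1})$.
* (9) is (5) for $(z,\gamma,\gamma')=(hg,h,2)$.
* (10) is (5) for $(z,\gamma,\gamma')=(g,2,-1)$.

Identities (6)–(8) are additive in each variable, so they hold in general. By (8), the difference of the two sides of (10) is additive, so (10) holds as well.

For (9), two applications of (6) give
$$\beta(xy,x'y)+\beta(yx,yx')=\beta(xyx'+x'yx,\,y).$$
This says that the difference of the two sides of (9) is additive in $x$. That difference is also symmetric in $x$ and $y$, because $\beta(xyx,y)+\beta(yxy,x)=\beta(xy,xy)=0$. So it is biadditive and vanishes identically. ∎

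### Proof of Theorem (a)

For hermitian $A,B\in M_r(R)$, use the functions just constructed to define
$$\Phi(A,B)=\beta(A,B)+\ell(AB).$$
This is biadditive, and it is symmetric by (7). By (7) and (8), $\Phi(A,W+W^*)=0$. So $\Phi$ depends only on the classes of $A$ and $B$ under $\equiv$.

Let $a_i,b_i$ be involutions, and let $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_i)$, both padded with any number of zeros. Then
$$\Phi(A,B)=\sum_i\bigl(c(a_ib_i,a_i)+c(b_ia_i,-1)\bigr)=\sum_i[a_ib_i;a_i,-1].$$
By Lemma 1, it suffices to show that this vanishes whenever $\sum(a_i,b_i)=0$. The following calculation is modelled on [Wo, III.4], with $\phi$ in place of the reduced power operation.

If $\sum(a_i,b_i)=0$, then after padding there is an invertible $U=\left(\begin{smallmatrix}X&Y\\Z&T\end{smallmatrix}\right)$ with
$$\begin{pmatrix}A&1\\0&B\end{pmatrix}\equiv U^*\begin{pmatrix}0&1\\0&0\end{pmatrix}U=\begin{pmatrix}X^*Z&X^*T\\Y^*Z&Y^*T\end{pmatrix}.$$
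Thus $\Phi(A,B)=\Phi(X^*Z,Y^*T)$. Adding conjugate transposes gives $U^*JU=J$ for $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and hence also $UJU^*=J$. With $p=X^*T$ and $q=TX^*$, the lower left blocks of these two equations read
$$Y^*Z=1+p^*,\qquad ZY^*=1+q.$$
In particular $X^*ZY^*T=p+p^2$. Also (6) gives $\beta(x,1)=0$, so $\phi(1+x)=\phi(1)+\phi(x)$. Using (6), (9) and (10) in turn,
$$\begin{aligned}
\beta(X^*Z,Y^*T)&=\beta(X^*ZY^*,T)+\beta(TX^*Z,Y^*)\\
&=\beta(X^*+X^*TX^*,T)+\beta(Z+ZY^*Z,Y^*)\\
&=\phi(p)+\phi(q)+\phi(1+q)+\phi(1+p^*)\\
&=\phi(p)+\phi(p^*)\\
&=\ell(X^*ZY^*T).
\end{aligned}$$
Hence $\Phi(A,B)=0$. This completes the proof of the theorem. ∎

## 5. Two complements

### The homological target

Wolters first defines his invariant by $(a,b)\mapsto[a\otimes b,ab]$, with values in a quotient $\operatorname{Coker}(1+\vartheta)$ of the quaternionic homology group $HQ_1(R)$. He then identifies this quotient with $\mathcal J(G)$. Our proof gives injectivity in that form too, without using the identification.

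The quotient consists of the pairs $\xi=(\sum x_i\otimes y_i,\,w)$ with $\sum k_i=w+w^*$, where $k_i=x_iy_i+y_ix_i$. They are taken modulo the elements
$$(x\otimes y+y\otimes x,\ xy+(xy)^*),\qquad(x\otimes y+x^*\otimes y^*,\ xy+yx),$$
$$(xy\otimes w+x\otimes yw+wx\otimes y,\ 0),\qquad(1\otimes x,0),\qquad(x\otimes x,0),$$
and the elements $\xi+\vartheta\xi$, where
$$\vartheta\xi=\Bigl(\sum_i(x_iy_ix_i\otimes y_i+x_iy_i\otimes y_ix_i)+\sum_{i<j}k_i\otimes k_j+w\otimes w^*,\ w^2\Bigr).$$

By Lemma 6, the map $\xi\mapsto\sum\beta(x_i,y_i)+\ell(w)$ kills the first five families. By (9) and (10), it sends $\xi+\vartheta\xi$ to
$$\sum_i\phi(k_i)+\sum_{i<j}\beta(k_i,k_j)+\phi(w+w^*)=\phi\Bigl(\sum_i k_i\Bigr)+\phi(w+w^*)=0.$$
It sends $[a\otimes b,ab]$ to $\Phi(a,b)$. So our $\Upsilon$ factors through the homological invariant, which is therefore also injective for groups with two ends.

### More groups

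The proof shows that *$\Upsilon$ is injective whenever $G$ contains no $\mathbb Z^2$ and every nontrivial element of odd order has virtually cyclic centralizer.* It also shows that the distinct elements $(a,b)$, with $a,b$ involutions, then form a basis of $\operatorname{Arf}^h(G)$.

Indeed, Proposition 4(i) uses only the first hypothesis. For $z\ne1$, Proposition 4(ii) uses only that $N$ is virtually cyclic, and $N$ contains the centralizer of $z$ with finite index. For $z=1$, Lemma 2 with $h=1$ shows that $s(a,1)$ takes a single value. The hypotheses hold, for example, for free products of virtually cyclic groups and for word-hyperbolic groups without odd torsion.

## References

[BR] M. Banagl and A. Ranicki, *Generalized Arf invariants in algebraic L-theory*, Adv. Math. 199 (2006), 542–668.

[C] F. J.-B. J. Clauwens, *L-theory and the Arf invariant*, Invent. Math. 30 (1975), 197–206.

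[CD] F. X. Connolly and J. F. Davis, *The surgery obstruction groups of the infinite dihedral group*, Geom. Topol. 8 (2004), 1043–1078.

[SW] P. Scott and C. T. C. Wall, *Topological methods in group theory*, in Homological Group Theory, London Math. Soc. Lecture Note Ser. 36 (1979), 137–203.

[Wa1] C. T. C. Wall, *Foundations of algebraic L-theory*, in Algebraic K-theory III, Lecture Notes in Math. 343 (1973), 266–300.

[Wa2] C. T. C. Wall, *On the classification of Hermitian forms III. Complete semilocal rings*, Invent. Math. 19 (1973), 59–71.

[Wo] P. M. H. Wolters, *Generalized Arf invariants and reduced power operations in cyclic homology*, thesis, Katholieke Universiteit Nijmegen, 1990; arXiv:math/0503538.
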